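# Lifespans of Systems with Power-Law Memory: When Does the Gompertz Law Hold?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trajectory of a Caputo fractional or fractional difference logistic map may approach an unstable fixed point for a long time and then break into a period-two oscillation. How is the time of the break distributed under random perturbations, and is it bounded? Edelman's simulations indicated the Gompertz–Makeham law and a limited lifespan. We answer both questions rigorously as the nonlinearity parameter decreases to its first bifurcation value, for both maps and every order $0<\alpha<1$. One explicit ratio determines the distribution. When it is small, the limit is the Gompertz law. When it is of order one, the limit is a different first-passage law. When it is large and the noise still triggers the break, mortality levels off at a plateau. Without noise, all but a discrete set of initial values give a lifespan $(1-\alpha)^{-1/\alpha}$ times the age at which stability is lost. Under normal perturbations there is no maximal lifespan, and under uniform ones it exists only if they are exponentially weak.

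## 1 Introduction

Edelman [1] proposed the logistic maps with power-law memory as models of aging. The lifespan of a trajectory ends when the difference of two consecutive iterates first exceeds a chosen level. His simulations gave an approximately Gompertz–Makeham force of mortality, $\mu(t)=A+Re^{\gamma t}$. He regarded the lifespan of the unperturbed trajectory as the maximal possible age. We know of no proof of a lifespan law for these maps.

The closest earlier work falls into three groups.

- *Fractional maps.* Equations for asymptotic cycles and bifurcation points are reviewed in [2]. Uzdila et al. [3] studied numerically the departure from the unstable fixed point, and used a "pseudo-manifold of non-asymptotic convergence" to postpone it by impulses.
- *Slow passage through a bifurcation.* For systems without memory, delayed loss of stability was analyzed by Neishtadt [4] and, for period doubling, by Baesens [5]. Noise shortens the delay [6, 7]. The logarithm of a normal variable is the classical limit for exit times from an unstable equilibrium [8].
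- *Mortality as escape.* The idea that a decreasing barrier produces the Gompertz law goes back to Strehler and Mildvan [9]. Gompertz regimes and plateaus were obtained for a noisy unstable mode in [10]. Double exponential limits were proved for the breaking of Brownian chains in [11].

These results do not apply to fractional maps directly. The maps have constant parameters, their slow drift is generated by the memory, and every oscillation leaves a power-law trace in that memory. The oscillation that decides the unperturbed lifespan is exponentially smaller than this trace.

We separate the two exactly by constructing an invariant hypersurface in a neighborhood that does not shrink at the bifurcation. The construction uses a non-resonance principle familiar from [12], here for a continuous spectrum. A global convergence lemma then lets us treat every initial value between the two fixed points.

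## 2 Fractional Dynamical Systems under Perturbations

### 2.1 Maps and Time Scales

For $0<\alpha<1$, consider
$$x_n=x_0-\sum_{k=0}^{n-1}U(n-k)\,[x_k-Kx_k(1-x_k)]+\sigma\xi_n,\qquad n\ge1. \tag{1}$$
The fractional and fractional difference maps have, respectively,
$$U(n)=\frac{n^{\alpha-1}}{\Gamma(\alpha)},\qquad U(n)=\frac{\Gamma(n-1+\alpha)}{\Gamma(\alpha)\Gamma(n)} .$$
In both cases $U(n)=\int_0^1s^{n-1}d\nu_0(s)$. The density of $\nu_0$ is $\pi^{-1}\sin\pi\alpha$ times $(-\ln s)^{-\alpha}$ in the first case, and times $s^{\alpha-1}(1-s)^{-\alpha}$ in the second.

The fixed point $x_*=1-1/K$ loses stability at
$$K_1=1+\Big(\int\frac{d\nu_0}{1+s}\Big)^{-1},$$
which is $1+2^\alpha$ for the difference map. **We fix $0<x_0<1-1/K_1$ and take all limits as $K\downarrow K_1$.**

Put $a=K-1$ and $p=1-x_0/x_*$. Define $\rho$, $c$ and $\varepsilon$ by
$$a\int\frac{d\nu_0}{\rho+s}=1,\qquad \frac1c=a\int\frac{d\nu_0}{(\rho+s)^2},\qquad \varepsilon=\ln\rho .$$
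Differentiation gives $\varepsilon\sim c(K-K_1)/a$.

For a level $\ell>0$, set
$$N=\left[\frac{2p}{\Gamma(1-\alpha)(K-K_1)}\right]^{1/\alpha},\qquad w=\sqrt{\frac N{\alpha\varepsilon}},\qquad m=\Big(\frac{\ell}{2c\sigma}\Big)^2, \tag{2}$$
with $m=\infty$ if $\sigma=0$. Thus $\varepsilon\asymp N^{-\alpha}$ and $w^2\asymp N^{1+\alpha}$. It will turn out that stability is lost near age $N$, over a window of width $w$. The noise alone would need about $m$ steps to reach the level.

The $\xi_n$ vanish before a starting age, which may be anywhere in $[1,N/4]$. From then on they are independent, with a fixed symmetric sub-Gaussian law of variance one. This covers the normal and uniform perturbations of [1].

We use the criterion of [1], ignoring the initial transient. The **lifespan** is
$$T=\min\{n\ge N/2:\ |x_{n+1}-x_n|>\ell\}.$$
The level and the noise may depend on $K$. We assume that, for some fixed $0<\eta<1$,
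$$N^{\eta}w^{-2}\le\ell\le N^{-\eta}w^{-1/2},\qquad \sigma\le N^{-\eta}w^{-1},\qquad m\ge N^{\alpha+\eta}. \tag{3}$$
For example, $\ell=1/w$ permits every $m\ge N^{\alpha+\eta}$ if $\eta$ is small.

Passing to a subsequence if necessary, let
$$\theta=\lim\frac{\ln m}{2\varepsilon N}\in[0,\infty].$$
A positive $\theta$ means exponentially weak noise. Finally, put
$$I(\tau)=\int_1^\tau(1-s^{-\alpha})\,ds,\qquad \theta_*=\frac{\alpha}{1-\alpha},\qquad \tau_*=(1-\alpha)^{-1/\alpha},$$
so that $I(0)=I(\tau_*)=\theta_*$.

### 2.2 Distribution and Limits of the Lifespan

**Theorem 1.** *There is a deterministic age $n_c\sim N$ with the following properties.*

*(a) If $m/w\to0$, there is a deterministic $t_K$, with $n_c-t_K\sim(2w^2/m)\ln(w/m)$, such that*
$$\mathbb P\Big(\frac m{w^2}(T-t_K)>t\Big)\to\exp(-e^t),\qquad t\in\mathbb R .$$

*(b) If $m/w\to\varrho\in(0,\infty)$, then $(T-n_c)/w$ converges in law to*
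$$\Theta=\inf\Big\{t\in\mathbb R:\ \Big|\int_{-\infty}^te^{(t^2-s^2)/2}dB_s\Big|\ge\sqrt\varrho\Big\},$$
*where $B$ is a Brownian motion. For large $t$, $\mathbb P(\Theta>t)\ge e^{-Ct^3}$.*

*(c) If $m/w\to\infty$ and $\theta<\theta_*$, there are deterministic $t_K,\mu_K$ such that $\mu_K(T-t_K)$ converges in law to $-\ln|Z|$, with $Z$ standard normal. If $\theta=0$, then*
$$t_K-n_c\sim w\sqrt{\ln(m/w)},\qquad \mu_K\sim w^{-1}\sqrt{\ln(m/w)}.$$
*If $\theta>0$, then $\mu_K\sim\varepsilon(1-\tau^{-\alpha})$, where $\tau>1$ solves $I(\tau)=\theta$.*

Part (a) is the Gompertz law, with exponent $m/w^2$ and zero Makeham constant. In (c), the limiting survival function is $\mathbb P(|Z|<e^{-t})$. Its force of mortality satisfies
$$\frac1{\mu(t)}=\int_0^1\exp\big(\tfrac12e^{-2t}(1-s^2)\big)ds=\sum_{k\ge0}\frac{e^{-2kt}}{(2k+1)!!}.$$
Hence $\ln\mu$ is strictly concave, and $\mu$ increases to the plateau $1$. A Gompertz–Makeham law with $R,\gamma>0$ has a doubly exponential tail, so neither (b) nor (c) is such a law.

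**Theorem 2.** *There is a set $\mathcal E$, with no accumulation point in $(0,1-1/K_1)$, such that if $\theta<\theta_*$ or $x_0\notin\mathcal E$, then $T/N\to\tau$ in probability, where*
$$\tau\ge1,\qquad I(\tau)=\min(\theta,\theta_*).$$
*In particular, without perturbations and for $x_0\notin\mathcal E$,*
$$T\sim\left[\frac{2(1-x_0/x_*)}{\Gamma(2-\alpha)(K-K_1)}\right]^{1/\alpha}.$$

**Theorem 3.** *(a) Suppose that $\sigma>0$, and that the perturbations are either normal, or uniform with $\theta<\theta_*$. For every $K$ sufficiently close to $K_1$, we have $\mathbb P(T>n)>0$ for all $n$.*

*(b) If the perturbations are bounded, $\theta>\theta_*$ and $x_0\notin\mathcal E$, then $T=(\tau_*+o(1))N$, uniformly over all their realizations.*

In the proofs, $C$ and $c_0$ denote positive constants that are independent of $K$ and may change from line to line. We write $L=\ln N$.

## 3 Power-Law Memory near the First Bifurcation

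### 3.1 The Alternating Mode and the Memory

Put $y_n=x_n/x_*-1$ and $\zeta_n=\sigma\xi_n/x_*$, with $\zeta_0=0$. Then Eq. (1) reads
$$y_n=-p-a\sum_{k<n}U(n-k)(y_k+y_k^2)+\zeta_n .$$
Let $A(z)=\sum_{n\ge1}U(n)z^n=\int z(1-sz)^{-1}d\nu_0$, and let $R=aA/(1+aA)$.

As a function of $1/z$, $R$ maps the upper half-plane into the lower one and vanishes at infinity. Outside $[0,1]$ it is real on the real axis, and its only singularity is a pole at $-\rho$ with residue $c$. The Herglotz representation gives
$$[z^n]R=c(-\rho)^{n-1}+r_n,\qquad r_n=\int_{[0,1]}s^{n-1}d\nu(s),\quad \nu\ge0 .$$
Letting $z\uparrow1$ gives
$$\sum_{n\ge1}r_n=1-\frac c{1+\rho}<1. \tag{4}$$

For both kernels, $A(z)\sim(1-z)^{-\alpha}$ as $z\to1$ in $\mathbb C\setminus[1,\infty)$. So $\sum r_nz^n$, which is analytic there, equals a constant minus $(1+o(1))(1-z)^\alpha/a$. By the transfer theorem [13], such an expansion passes to the coefficients. Uniformly for $K$ near $K_1$,
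$$r_n\sim\frac{\alpha\,n^{-1-\alpha}}{a\Gamma(1-\alpha)}. \tag{5}$$

Set $q_k=y_k^2+\zeta_k$ for $k\ge0$, and $q_k=p$ for $k<0$. Solving the linear part by generating functions gives
$$y_n=u_n+v_n+\zeta_n,\qquad u_{n+1}=-\rho u_n-cq_n,\qquad v_n=-\sum_{k=-\infty}^{n-1}r_{n-k}q_k, \tag{6}$$
with $u_0=-pc/(1+\rho)$.

### 3.2 Convergence at the Bifurcation Point

**Lemma 1.** *If $K=K_1$, $\sigma=0$ and $0<p<1$, then $y_n,u_n,v_n\to0$.*

*Proof.* Here $\rho=1$ and $c\ge1$, so $\sum r_n\le1/2$. Put
$$\varkappa=c+r_1,\qquad \pi_i=r_i+r_{i+1},\qquad \omega_n=\sum_{i\ge1}\pi_iq_{n-i}\ge0 .$$
The $\pi_i$ decrease, $\pi_1\le1/2$, and $\sum\pi_i=2-\varkappa$. In particular $1\le\varkappa\le2$. By (6),
$$y_{n+1}=-y_n-\varkappa y_n^2-\omega_n,\qquad \omega_{n+1}\le\omega_n+\pi_1y_n^2. \tag{7}$$
Thus $y_n\le1/4$ for all $n$. There are two lower bounds.

(i) Suppose $-l\le y_n\le0$, $l\le1$ and $\omega_n\le(2-\varkappa)l^2$. Then $y_{n+1}\ge-(\varkappa-1)y_n^2-\omega_n\ge-l^2$.

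(ii) Suppose $y_n>0$. Then $y_{n-1}=-t$ with $t>0$ and $y_n\le t(1-\varkappa t)$. Using (7) twice,
$$y_{n+1}\ge-t+t^2[\varkappa-\pi_1-\varkappa(1-\varkappa t)^2].$$
This is at least $-t+0.01t^2$ if $t\ge0.3$, and at least $-0.345$ if $t\le0.3$.

Induction now gives $|y_n|\le\max(\sqrt p,1/2)<1$. Let $l=\limsup|y_n|$. Every positive term is smaller in modulus than its negative predecessor. Hence (i) and (ii) give $l\le\max(l^2,\,0.345,\,l-0.0009)$, so $l\le0.345$. Also $\limsup|v_n|\le l^2/2$.

Next, $u_{n+2}=u_n+c(y_n^2-y_{n+1}^2)$. For large $n$, this implies
$$u_{n+2}\le y_n+cy_n^2-v_n\le|v_n|\quad\text{if }y_n\le0,\qquad u_{n+2}\le u_n-2y_n^3\quad\text{if }y_n>0 .$$
Consider one parity class of $n$. If the first case occurs infinitely often, then $\limsup u_n\le l^2/2$ along it. Otherwise $\sum y_n^3$ converges along it. Since $y_n\le u_n$, both alternatives give $\limsup y_n\le l^2/2$.

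For large $n$, $y_n+\varkappa y_n^2\le0$ whenever $y_n\le0$. So (7) yields $l\le l^2/2+l^4/2+l^2$. Together with $l\le0.345$, this forces $l=0$. The claims for $v_n$ and $u_n$ follow from (6). ∎

### 3.3 An Invariant Hypersurface

The compact set
$$\Omega=\{s\in\mathbb C:\ |1-s|\le2(1-|s|)\}$$
is closed under multiplication, because $|1-st|\le|1-s|+|s||1-t|$. It lies in the disc $|s-1|\le4/3$. For each $t\in[0,1]$, it contains the disc $|s-t|\le(1-t)/3$.

Let $\mathcal B$ consist of the sequences $f_i=\int_\Omega s^i\,d\omega(s)$, $i\ge0$, where $\omega$ is a finite complex measure. The norm $\|f\|$ is the infimum of the total variations of the representing measures. As a quotient of a convolution algebra of measures, $\mathcal B$ is a Banach algebra under termwise multiplication, and $|f_i|\le\|f\|$.

The shift $(Ef)_i=f_{i+1}$ satisfies $\|E\|\le1$ and $\|E-1\|\le4/3$. A Neumann series therefore gives $\|(E+M)^{-1}\|\le6$ for $M\ge1/2$.

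**Lemma 2.** *The convolution $(r*f)_i=\sum_{0\le k<i}r_{i-k}f_k$ satisfies $\|r*f\|\le12\|f\|$.*

*Proof.* It suffices to treat $f_i=s^i$ with $s\in\Omega$. Then
$$(r*f)_i=\int\frac{s^i-t^i}{s-t}\,d\nu(t).$$
Put $d=(1-t)/3$. If $|s-t|\ge d/2$, the integrand has norm at most $4/d$. Otherwise, Cauchy's formula represents it as the integral of $z^i/((z-s)(z-t))$, suitably normalized, over the circle $|z-t|=d$. This circle lies in $\Omega$, so the norm is at most $2/d$. Finally, $\int(1-t)^{-1}d\nu=\sum r_n<1$. ∎

Let $\mathbf r=(r_{i+1})_{i\ge0}$, so that $\|E^i\mathbf r\|=r_{i+1}$. The contribution of the past to the future values of $v$ is
$$V_n=-\sum_{k<n}q_kE^{n-1-k}\mathbf r\in\mathcal B .$$
It satisfies $(V_n)_0=v_n$ and $V_{n+1}=EV_n-q_n\mathbf r$. If all $q_k\ge0$, then $v_n<0$ and $\|V_n\|=|v_n|$.

For $V$ in a small ball, whose radius is independent of $K$, the contraction principle gives a unique small solution of
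$$f=V-r*f^2-c(E+\rho)^{-1}f^2 . \tag{8}$$
It is analytic in $V$ and real for real $V$. Define
$$Y(V)=f_0,\qquad H(V)=f_0-(V)_0=O(\|V\|^2),\qquad F(V)=EV-Y(V)^2\mathbf r .$$
Since $E(r*g)=r*Eg+g_0\mathbf r$, the sequence $Ef$ solves (8) with $F(V)$ in place of $V$. By uniqueness,
$$H(F(V))=-\rho H(V)-cY(V)^2 .$$
Thus the hypersurface $u=H(V)$ is invariant in the absence of noise.

The Picard iteration for (8) and the Neumann series converge uniformly in $K$. Each of their entries depends continuously on $K$ and on finitely many entries of $V$. Consequently $H(V_n)$ is continuous in $K$ for fixed $n$.

Put $D_n=u_n-H(V_n)$. Then, exactly,
$$y_n=Y(V_n)+D_n+\zeta_n,\qquad D_{n+1}=-\rho D_n-e_n\,\chi(V_n,e_n), \tag{9}$$
where
$$e_n=\zeta_n+(D_n+\zeta_n)(2Y(V_n)+D_n+\zeta_n),$$
$$\chi(V,e)=c-\int_0^1H'(F(V)-te\mathbf r)\mathbf r\,dt=c+O(\|V\|+|e|).$$
For $\zeta_n=0$, this has the form $D_{n+1}=-\mathcal M(V_n,D_n)D_n$ with $\mathcal M$ analytic. We write
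$$M(V)=\mathcal M(V,0)=\rho+2c(V)_0+O(\|V\|^2),\qquad \gamma(V)=(1+2Y(V))\chi(V,0).$$

Suppose that two trajectories with the same $p$ are small from time $j$ on. Then
$$|q_k-q'_k|\le\tfrac12\|V_k-V_k'\|+C(|D_k-D_k'|+|\zeta_k-\zeta'_k|),\qquad k\ge j.$$
By (4), for $n\ge j$,
$$\|V_n-V_n'\|\le C\max_{k<j}|q_k-q_k'|+C\max_{j\le k<n}(|D_k-D_k'|+|\zeta_k-\zeta_k'|). \tag{10}$$

### 3.4 The Slow Trajectory

Fix a small $\delta>0$. By Lemma 1 and continuity, there is a fixed $j$ such that the unperturbed trajectory has $|u_j|+|v_j|<\delta$ for all $K$ near $K_1$. Put $n_0=\lceil L^{2/(1-\alpha)}\rceil$.

**Lemma 3.** *Let $\sigma=0$. For $j\le n\le n_0$, and for all $n\ge j$ if $K=K_1$,*
$$|v_n|\le2\delta,\qquad |D_n|\le\min\{4\delta,\ Ce^{-c_0n^{1-\alpha}}\}.$$
*There is a set $\mathcal E$ as in Theorem 2 such that $|D_{n_0}|\ge c_02^{-n_0}$ for $x_0\notin\mathcal E$.*

*Proof.* As long as $|v_n|\le2\delta$ and $|D_n|\le4\delta$, the multiplier $\mathcal M_n=\mathcal M(V_n,D_n)$ lies in $[1/2,2]$, and
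$$\mathcal M_n=\rho+2cv_n+cD_n+O(\delta|v_n|+\delta D_n^2).$$
Using $D_n+D_{n+1}=(1-\mathcal M_n)D_n$, we get
$$\mathcal M_n+\mathcal M_{n+1}=2+2c(v_n+v_{n+1})-c^2D_n^2+O\big(\varepsilon+\delta(|v_n|+|v_{n+1}|+D_n^2)\big).$$
In the stated range, $-v_n\ge p\sum_{i>n}r_i\ge c_0(n+1)^{-\alpha}\gg\varepsilon$. So the sum is at most $2-|v_n|$, and the arithmetic–geometric mean inequality gives
$$|D_{n+2}|\le(1-|v_n|/2)|D_n| .$$
Also $|v_n|\le|v_j|+\max_{j\le k<n}y_k^2\le\delta+C\delta^2$. Since $|D_j|\le2\delta$, induction proves the upper bounds.

Let $\mathcal E$ be the set of $x_0$ for which $D_n=0$ eventually when $K=K_1$. Since $\mathcal M_n\ne0$, it is locally the zero set of the analytic function $x_0\mapsto D_j$. Its accumulation points therefore form an open and closed subset of $(0,1-1/K_1)$. For small $p$ we may take $j=0$, and $D_0=-cp/2+O(p^2)\ne0$. Hence there are no accumulation points.

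Outside $\mathcal E$, continuity in $K$ and $\mathcal M_n\ge1/2$ give the lower bound. ∎

We mark the unperturbed trajectory with a superscript $0$. Lemma 3 gives $|D^0_{n_0}|\le N^{-100}$.

The *slow trajectory*, marked with hats, coincides with the unperturbed one before $n_0$. At time $n_0$ we replace $u_{n_0}$ by $H(V_{n_0})$, and then continue without noise. So $\hat D_n=0$ for $n\ge n_0$. As in Lemma 3, $\|\hat V_n\|=|\hat v_n|\le2\delta$ for all $n\ge j$. Set
$$M_n=M(\hat V_n),\qquad \lambda_n=\ln M_n,\qquad \gamma_n=\gamma(\hat V_n).$$

**Lemma 4.** *Uniformly for $n\ge n_0$, we have $\|\hat V_n\|\le Cn^{-\alpha}$, $\|\hat V_{n+1}-\hat V_n\|\le Cn^{-1-\alpha}$, and*
$$\lambda_n=\varepsilon-(1+o(1))\,\varepsilon(N/n)^\alpha,\qquad \lambda_{n+1}-\lambda_n=(1+o(1))\,w^{-2}(N/n)^{1+\alpha}. \tag{11}$$

*Proof.* Splitting the sum at $n/2$ and using (5), we have
$$\sum_{0\le k<n}r_{n-k}(k+1)^{-\beta}\le C(n+1)^{-\beta},\qquad 0<\beta\le1+\alpha .$$
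For small $\delta$, induction therefore shows that
$$z_n\le C(n+1)^{-\beta}+C\delta\sum_{j\le k<n}r_{n-k}z_k\quad\Longrightarrow\quad z_n=O((n+1)^{-\beta}). \tag{12}$$
Since $\hat q_k\le C\delta|\hat v_k|+C\hat D_k^2$ for $k\ge j$, Lemma 3 and (12) give $\hat v_n=O(n^{-\alpha})$. Then $\hat q_k=O(k^{-2\alpha})$, and
$$\hat v_n=-p\sum_{i>n}r_i+O(n^{-2\alpha}).$$

For the differences, use
$$\hat V_{n+1}-\hat V_n=-\sum_{k=0}^n(\hat q_k-\hat q_{k-1})E^{n-k}\mathbf r$$
and, for $k>j$,
$$|\hat q_k-\hat q_{k-1}|\le C(|\hat y_k|+|\hat y_{k-1}|)\big(\|\hat V_k-\hat V_{k-1}\|+|\hat D_k|+|\hat D_{k-1}|\big).$$
Now (12) gives the second bound, and hence $\hat q_k-\hat q_{k-1}=O(k^{-1-2\alpha})$. These differences sum to $-p$. Splitting at $n/2$ again yields $\hat v_{n+1}-\hat v_n\sim pr_n$.

The expansions of $M$ and its derivative now give (11), because $\varepsilon N^\alpha\sim2cp/(a\Gamma(1-\alpha))$. ∎

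Let $n_c$ be the first $n\ge n_0$ with $\lambda_n\ge0$. Then $n_c\sim N$. Put
$$\lambda(t)=\lambda_{\lfloor t\rfloor},\qquad \Lambda(t)=\int_{n_c}^t\lambda(s)\,ds\ge0,\qquad P(k,n)=e^{\Lambda(n)-\Lambda(k)}.$$
For fixed $\tau>0$ and fixed $t$, (11) gives
$$\frac{\Lambda(n_0)}{\varepsilon N}\to\theta_*,\qquad \frac{\Lambda(\tau N)}{\varepsilon N}\to I(\tau),\qquad \Lambda(n_c+wt)\to\frac{t^2}2 . \tag{13}$$
If $k\le n$ lie in $[n_0,2\tau_*N]$ on the same side of $n_c$, it also gives
$$|\ln P(k,n)|\ge c_0(n-k)^2/w^2-1 . \tag{14}$$
For $n\ge N/4$, we have $\lambda_n=O(\varepsilon)$, $\hat y_n=O(\varepsilon)$ and $\gamma_n=c+O(\varepsilon)$.

## 4 Inevitability of Death

### 4.1 Evolution under Perturbations

Define a linear process and its deterministic envelope by
$$X_{n+1}=M_nX_n+(-1)^n\gamma_n\zeta_n,\qquad X_{n_0}=(-1)^{n_0}D^0_{n_0},$$
$$S_{n+1}^2=M_n^2S_n^2+\sigma^2,\qquad S_{n_0}^2=X_{n_0}^2+\sigma^2 .$$
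Note that $S_n\ge\sigma$ and $P(k,n)S_k\le S_n$.

Let $n_1$ be the first $n$ with $S_n\ge\ell L$, or $\lfloor2\tau_*N\rfloor$ if that is smaller. For $n\le N/2+1$, (3) and (11) give $S_n\le N^{-100}+C\sigma\varepsilon^{-1/2}\le\ell$. So $n_1>N/2+1$, and $S_n\le2\ell L$ up to $n_1$.

Let $G$ be the event that $|\xi_k|\le L$ for $k\le n_1$ and $|X_k|\le LS_k$ for $n_0\le k\le n_1$. The sub-Gaussian tail bound gives $\mathbb P(G)\to1$.

**Proposition 1.** *On $G$, we have $|D_n|\le L^CS_n$ for $n_0\le n\le n_1$. Moreover, for some $\kappa>0$,*
$$|x_{n+1}-x_n|=2x_*|X_n|+O(N^{-\kappa}\ell),\qquad N/2\le n<n_1 . \tag{15}$$

*Proof.* **Early ages.** Up to the fixed time $j$, the perturbation changes the trajectory by $O(\sigma L)$. For $j\le n\le n_0$, put $z_n=\sigma L+\max_{j\le k\le n}|D_k-D_k^0|$. In this range $0<M(V_n^0)\le1$. So (9) and (10) give
$$z_{n+1}\le(1+C|D_n^0|+Cz_n)z_n+C\sigma L .$$
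Since $\sum|D_n^0|\le C$ and $n_0^2\sigma L\to0$, induction gives
$$|D_{n_0}-D_{n_0}^0|+\|V_{n_0}-\hat V_{n_0}\|\le L^{C_0}\sigma \tag{16}$$
for a fixed $C_0$.

**Removal of the quadratic terms.** For $n\ge n_0$, let $\Delta_n=V_n-\hat V_n$ and $Y_n'=Y'(\hat V_n)$. As long as the variables are small,
$$\Delta_{n+1}=E\Delta_n-\big[2\hat y_n(Y_n'\Delta_n+D_n)+O(\|\Delta_n\|^2+D_n^2+|\zeta_n|)\big]\mathbf r .$$
Define
$$\psi_n=\frac{2\hat y_n(E+M_n)^{-1}\mathbf r}{1-2\hat y_nY_n'(E+M_n)^{-1}\mathbf r},$$
which solves $(E+M_n)\psi_n=2\hat y_n(1+Y_n'\psi_n)\mathbf r$. By Lemma 4,
$$\|E^i\psi_n\|\le Cn^{-\alpha}r_{i+1},\qquad \|E^i(\psi_{n+1}-\psi_n)\|\le Cn^{-1-\alpha}r_{i+1}.$$
The difference $g_n=\Delta_n-D_n\psi_n$ then satisfies
$$g_{n+1}=Eg_n-\big[2\hat y_nY_n'g_n+O(\|g_n\|^2+D_n^2+|\zeta_n|)\big]\mathbf r-(M_nD_n\psi_n+D_{n+1}\psi_{n+1}).$$
By (9), $D_{n+1}+M_nD_n=O(\|g_n\|^2+D_n^2+|\zeta_n|)$. Put $f_n=D_n^2+|\zeta_n|+n^{-1-\alpha}|D_n|$. Iterating, we obtain
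$$\|g_n\|\le\|g_{n_0}\|+\sum_{k=n_0}^{n-1}r_{n-k}\big(\tfrac12\|g_k\|+Cf_k\big).$$
For $\vartheta_k=\|g_k\|+f_k$, this and (4) imply
$$\max\vartheta_k\le2\|g_{n_0}\|+C\max f_k,\qquad \sum\vartheta_k\le2n\|g_{n_0}\|+C\sum f_k, \tag{17}$$
where $k$ runs from $n_0$ to $n$. By (16), $\|g_{n_0}\|\le L^CS_{n_0}$.

Now substitute $V_n=\hat V_n+D_n\psi_n+g_n$ in (9):
$$D_{n+1}=-M_nD_n-h_nD_n^2-\gamma_n\zeta_n+O\big((|D_n|+|\zeta_n|)\vartheta_n\big).$$
Here $h_n=M'(\hat V_n)\psi_n+\partial_D\mathcal M(\hat V_n,0)$ is bounded, and its increments are $O(n^{-1-\alpha})$. For $W_n=D_n+h_nD_n^2/(M_n+M_n^2)$, the quadratic term cancels:
$$W_{n+1}=-M_nW_n-\gamma_n\zeta_n+O\big((|D_n|+|\zeta_n|)\vartheta_n\big). \tag{18}$$

**Accumulation of the errors.** Let $n\le n_1$, and suppose inductively that $|W_k|\le L^{C_0+2}S_k$ for $k<n$. Together with (17), this keeps all variables small. Subtracting the equation for $X$ from (18) gives
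$$|(-1)^nW_n-X_n|\le CP(n_0,n)(L^{C_0}\sigma+X_{n_0}^2)+L^C\Sigma_n, \tag{19}$$
where $\Sigma_n=\sum_{n_0\le k<n}P(k+1,n)S_k\vartheta_k$.

For $k\le n_c$ we have $S_k\le N^{-100}+\sigma\sqrt k$. For $n_c<k\le n_1$ we have $k^{-1-\alpha}S_k\le C\ell L/w^2$. So (17) and (3) give
$$\max\vartheta_k\le L^C(\ell^2+\sigma+\ell w^{-2}+N^{-100})\le L^CN^{-\eta}/w . \tag{20}$$
We claim that $\Sigma_n\le L^CN^{-\eta}S_n$. There are two cases.

*Case $\sigma\le N^{-10}$.* Then $S_k\le N^{-9}$ up to $n_c$. After $n_c$, we have $S_k\le2\ell L/P(k,n_1)$. By (14), $\sum_{k\le n_1}S_k^2\le C\ell^2L^2w$. Hence (17) gives
$$\sum\vartheta_k\le L^C(\ell^2w+\ell+N^{-8})\le L^CN^{-\eta}.$$
The claim follows from $P(k+1,n)S_k\le CS_n$.

*Case $\sigma>N^{-10}$.* If $n_1>n_c$, then $\sigma P(n_c,n_1)\le2\ell L$. So $P(n_c,n_1)\le N^{10}$, and (14) gives $n_1\le n_c+Cw\sqrt L$. It follows from (14) that $P(k+1,n)\le N^{-100}$ whenever $n-k\ge wL$. These terms of $\Sigma_n$ are negligible, since $S_n>N^{-10}$. The remaining terms, at most $wL$ in number, contribute at most $CwLS_n\max\vartheta_k$. Now (20) proves the claim.

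The right side of (19) is thus at most $CL^{C_0}S_n$, which closes the induction. For $n\ge N/2$, it is at most $N^{-\eta/2}S_n$, because $P(n_0,\lfloor N/2\rfloor)\le e^{-c_0\varepsilon N}$.

Finally, for $N/2\le n\le n_1$,
$$y_n=\hat y_n+D_n+\zeta_n+O(\|g_n\|+\varepsilon|D_n|).$$
Also $\hat y_{n+1}-\hat y_n=O(w^{-2})$ and $X_{n+1}-X_n=O(\varepsilon\ell L^2+\sigma L)$. By (3), $\sigma\le\ell N^{-\alpha/2}$ and $w^{-2}\le\ell N^{-\eta}$. Together with (19) and the first bound in (20), this proves (15). ∎

### 4.2 The Gompertz Distribution and Its Alternatives

Throughout this subsection, assume that $\theta<\theta_*$ or $x_0\notin\mathcal E$. Lemma 3 and (13) then show that $S_n$ reaches $\ell L$ before $2\tau_*N$.

**Gaussian approximation.** By symmetry, the nonzero variables $(-1)^k\xi_k$ are independent and identically distributed. The Komlós–Major–Tusnády theorem [14] couples their first $O(N)$ partial sums with a Brownian motion $B$, with error $O(L)$, on an event whose probability tends to one. Put
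$$\mathcal X(t)=e^{\Lambda(t)}\Big(b+\sigma\int_{n_0}^te^{-\Lambda(s)}\gamma(s)\,dB_s\Big),\qquad b=x_*X_{n_0}e^{-\Lambda(n_0)}. \tag{21}$$
Here $\gamma(s)=\gamma_ke^{\Lambda(s)-\Lambda(k+1)}$ on $[k,k+1)$, and $\gamma(s)=0$ before the noise starts.

The weights $P(k+1,n)$ are unimodal in $k$, and $\gamma_k$ has bounded variation. Summation by parts gives, for $N/2\le n\le n_1$,
$$|x_*X_n-\mathcal X(n)|\le CL\sigma\max_kP(k+1,n)\le CL\sqrt\varepsilon\,S_n .$$
The last inequality holds because at least $c_0/\varepsilon$ of the weights are comparable to the largest one.

With probability tending to one, $\mathcal X$ varies by $O(\varepsilon\ell L^2+\sigma L)$ on every unit interval in this range. Moreover, $\mathcal X(n_1-1)$ is Gaussian with second moment at least $c_0\ell^2L^2$. So it exceeds $\ell$ in modulus with probability tending to one.

After decreasing $\kappa$, Proposition 1 therefore gives
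$$\mathbb P(T^-\le T\le T^++1)\to1,\qquad T^\pm=\inf\{t\ge N/2:\ 2|\mathcal X(t)|\ge(1\pm N^{-\kappa})\ell\}.$$
It suffices to prove the limit laws for $T^\pm$. The mean of $\mathcal X$ is at most $N^{-100}$ in modulus up to $n_c$, so there it can be absorbed into the level.

**Exits before the loss of stability.** Let $\sigma>0$ and $s(t)^2=\operatorname{Var}\mathcal X(t)$. For $N/2\le t<n_c$ and $N/4\le t'\le t$, (11) gives
$$|\lambda(t)|\le|\lambda(t')|\le|\lambda(t)|+C(t-t'+1)/w^2 .$$
Earlier times make an exponentially small contribution to the variance. Integrating, we find
$$1-C\varepsilon-\frac C{w^2\lambda(t)^2}\le\frac{2|\lambda(t)|\,s(t)^2}{c^2\sigma^2}\le1+C\varepsilon. \tag{22}$$

By the Brownian time change, the centered process equals $s(t)\,\mathcal U(\phi(t))$. Here $\mathcal U$ is the stationary Ornstein–Uhlenbeck process with covariance $e^{-|t|}$, and $\phi'=\sigma^2\gamma^2/(2s^2)$. Thus $\phi'\sim|\lambda|$ when $w|\lambda|\to\infty$. An exit occurs when $|\mathcal U|$ reaches $\sqrt{2\beta(t)}$, where
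$$\beta(t)=(1+O(N^{-\kappa}))\frac{\ell^2}{8s(t)^2}\ge(1-CN^{-\kappa})\,m|\lambda(t)| . \tag{23}$$

We use two classical facts [15, 16]. First, for $\beta\ge1$ and $h>0$,
$$\mathbb P\Big(\sup_{[0,h]}|\mathcal U|>\sqrt{2\beta}\Big)\le C(1+h)\sqrt\beta\,e^{-\beta}. \tag{24}$$
Second, if $\beta\to\infty$ and $2h\sqrt{\beta/\pi}\,e^{-\beta}\to d\in(0,\infty)$, then
$$\mathbb P\Big(\sup_{[0,h]}|\mathcal U|\le\sqrt{2\beta}\Big)\to e^{-d}. \tag{25}$$

*Proof of Theorem 1(a).* Let $\beta_0$ be the large solution of
$$\frac2{\sqrt\pi}\,\beta_0^{3/2}e^{-\beta_0}=\Big(\frac mw\Big)^2 .$$
Then $\beta_0\sim2\ln(w/m)=O(L)$. Let $t_K$ be the last integer before $n_c$ with $m|\lambda(t_K)|\ge\beta_0$. By (3), $\beta_0/m=o(\varepsilon)$. So (11) gives $n_c-t_K\sim w^2\beta_0/m=o(N)$.

Write the age as $t_K+tw^2/m$. Equations (11), (22) and (23) give, locally uniformly in $t$,
$$\beta=\beta_0-t+o(1),\qquad \frac{d\phi}{dt}\sim\frac{\beta_0w^2}{m^2}\to\infty .$$
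The error from (22) is indeed $o(1)$, because $m|\lambda|/(w\lambda)^2\sim m^2/(w^2\beta_0)$.

On the interval $-i-1\le t\le-i$, we have $\beta\ge\beta_0+c_0i-o(1)$. Its length in the time $\phi$ is at most $C(\beta_0+i)w^2/m^2$. By (24), the probability of an exit there is at most $C(1+i)^{3/2}e^{-c_0i}$. Exits before $t=-z$ are therefore negligible as $z\to\infty$, uniformly in $K$.

Divide $[-z,t]$ into finitely many short blocks, and replace $\beta$ on each block by its maximum or its minimum. For a block of length $d$ on which $\beta=\beta_0-t'$, the parameter in (25) tends to $de^{t'}$. Remove gaps between the blocks whose $\phi$-lengths tend to infinity but are small compared with the blocks. By (24), this does not affect the limits. Since $\mathcal U$ is strongly mixing, the remaining blocks are asymptotically independent.

Refining the partition and letting $z\to\infty$, we find that the survival probability tends to $\exp(-\int_{-\infty}^te^{t'}dt')=\exp(-e^t)$. ∎

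If $m/w$ is bounded below, the same argument applies to intervals of length $w$. Using (23), with $m$ decreased to a fixed multiple of $w$, and (24), we get
$$\limsup_{K\downarrow K_1}\mathbb P(T^\pm<n_c-zw)\le C\sum_{i\ge z-1}(1+i)^{3/2}e^{-c_0i}. \tag{26}$$
The right side tends to zero as $z\to\infty$. For $\sigma=0$, the left side is zero.

*Proof of Theorem 1(b).* By (13), (14) and (21), the process $\mathcal X(n_c+wt)/(c\sigma\sqrt w)$ converges in law, locally uniformly, to
$$\mathcal Y(t)=\int_{-\infty}^te^{(t^2-s^2)/2}dB_s .$$
The rescaled level tends to $\sqrt\varrho$. The process $\mathcal Y$ solves $d\mathcal Y=t\mathcal Y\,dt+dB$. It crosses a level immediately after hitting it, and is almost surely unbounded as $t\to\infty$. Estimate (26) holds for it as well. This proves convergence to $\Theta$.

For a large fixed $z$, there is a positive probability that $\Theta>-z$ and $|\mathcal Y(-z)|\le\sqrt\varrho/2$. Brownian motion started from such a point stays inside $(-\sqrt\varrho,\sqrt\varrho)$ until time $t$ with probability at least $e^{-Ct}$. Inside this interval, the drift of $\mathcal Y$ at time $s$ is at most $|s|\sqrt\varrho$ in modulus. Girsanov's formula and the Cauchy–Schwarz inequality give $\mathbb P(\Theta>t)\ge e^{-Ct^3}$. ∎

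*Proof of Theorems 1(c) and 2.* Suppose $m/w\to\infty$. Write the stochastic term in parentheses in (21), taken up to $2\tau_*N$, as $s_\infty Z$. By (13) and (14),
$$s_\infty^2=(1+o(1))\sqrt\pi\,c^2\sigma^2w .$$
Put $s_*=(b^2+s_\infty^2)^{1/2}$, so that $s_*=o(\ell)$.

For fixed $z$, the supremum of $|\mathcal X|$ over $|t-n_c|\le zw$ is $O(s_*)$ in probability. Together with (26), this shows that $(T^\pm-n_c)/w\to\infty$ in probability.

By Doob's inequality, the stochastic term varies by $o(s_\infty)$ after $n_c+zw$, in probability, as $z\to\infty$. Also, $|b+s_\infty Z|/s_*$ is tight in $(0,\infty)$. Define $t_K>n_c$ by $\Lambda(t_K)=\ln(\ell/(2s_*))$. Then
$$\Lambda(T^\pm)-\Lambda(t_K)+\ln\frac{|b+s_\infty Z|}{s_*}\to0\quad\text{in probability}. \tag{27}$$

Set $\mu_K=\lambda(t_K)$. Since $\mu_Kw\to\infty$, (11) shows that $\lambda(t)\sim\mu_K$ whenever $|t-t_K|=O(1/\mu_K)$. We may therefore replace $\Lambda(T^\pm)-\Lambda(t_K)$ in (27) by $\mu_K(T^\pm-t_K)$.

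By Lemma 3 and (13),
$$\ln|b|\le-(\theta_*+o(1))\varepsilon N,$$
with equality if $x_0\notin\mathcal E$.

If $\theta<\theta_*$, it follows that $b=o(s_\infty)$, so the limit law is $-\ln|Z|$. In this case $\Lambda(t_K)=\frac12\ln(m/w)+O(1)$. The stated asymptotics of $t_K$ and $\mu_K$ follow from (11) and (13). This proves Theorem 1(c).

In general, $\Lambda(t_K)/(\varepsilon N)\to\min(\theta,\theta_*)$. So (13) and (27) prove Theorem 2 when $m/w\to\infty$. Along subsequences where $m/w$ stays bounded, $\theta=0$, and parts (a) and (b) give $T/N\to1$. The explicit unperturbed formula is $\tau_*N$. ∎

### 4.3 Is There a Maximal Lifespan?

*Proof of Theorem 3(a).* Proposition 1 with $\sigma=0$ gives
$$|D_n^0|\le L^CP(n_0,n)N^{-100},\qquad n_0\le n\le n_c .$$
Set all perturbations equal to zero, except the one at time $n_c$. In (9), $\partial D_{n+1}/\partial\zeta_n=-c+O(\delta)$. So we can choose this perturbation to make $D_{n_c+1}=0$, with
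$$|\zeta_{n_c}|\le C|D^0_{n_c}|\le e^{-\Lambda(n_0)}.$$
For uniform noise with $\theta<\theta_*$, (13) shows that this value lies in the interior of the support. For normal noise, every value does.

From then on, the trajectory stays on the invariant hypersurface. By (10), it differs from the slow trajectory by $O(N^{-99})$ at all times after $n_0$. Lemma 4 then gives
$$|x_{n+1}-x_n|\le Cw^{-2}<\ell\qquad\text{for all }n\ge N/2 .$$
Any finite number of these strict inequalities persists under small changes of the finitely many perturbations involved. Such a set of perturbations has positive probability. ∎

*Proof of Theorem 3(b).* For every realization and $n_0\le n\le2\tau_*N$,
$$|x_*X_n-be^{\Lambda(n)}|\le C\sigma Ne^{\Lambda(n)}.$$
Since $\theta>\theta_*$ and $x_0\notin\mathcal E$, we have $\sigma N=o(|b|)$. Hence
$$x_*|X_n|\sim x_*S_n\sim|b|e^{\Lambda(n)},$$
uniformly over realizations, and $G$ always occurs. By (15), $T>n_c$ and $\Lambda(T)=\ln(\ell/|b|)+O(1)$. Now (13) gives $T/N\to\tau_*$ uniformly. ∎

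## 5 Conclusion

The Gompertz law observed in [1] holds in the limit $m/w\to0$. In that regime a rare fluctuation crosses the level while the trajectory is still stable. For $m/w\to\infty$ and $\theta<\theta_*$, the trajectory outlives its stability and the limiting mortality has a plateau.

The unperturbed lifespan is a maximal age, to leading order, only for exponentially weak bounded perturbations. Normal perturbations, and uniform ones with $\theta<\theta_*$, leave a positive probability of reaching any age.

For $\alpha=0.1$, the unperturbed lifespan is asymptotically about $2.87N$. Noise that is only polynomially small reduces it to $N$. This suggests that lifespans computed without added noise should be checked for sensitivity to rounding.

Our results are asymptotic as $K\downarrow K_1$ and require (3). They do not certify the particular parameter values simulated in [1]. We have not located the exceptional set $\mathcal E$, or treated the later bifurcations along a cascade trajectory.
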